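# Geometric T-duality: general Buscher rules and amplitudes in all genera

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waldorf's geometric T-duality implies the Buscher rules for B-fields without fibre components, as well as the topological forms of T-duality. We remove the restriction on the B-field, determine which geometric backgrounds have a dual, and classify the duals. We then prove that two backgrounds are dual if and only if their sigma model amplitudes with sources, integrated over the torus fibres, agree on all closed worldsheets up to an explicit local term. This term vanishes in Waldorf's setting.

## 1 Introduction

Let $X$ be a connected smooth manifold and $\mathbb T^n=\mathbb R^n/\mathbb Z^n$. In the terminology of Waldorf [W], a *geometric T-background* over $X$ has three ingredients:

- a principal $\mathbb T^n$-bundle $E\to X$;
- an invariant Riemannian metric $g$ on $E$, or equivalently a connection $\omega$, a metric $g'$ on $X$ and a family $h$ of inner products on $\mathbb R^n$;
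- a bundle gerbe $\mathcal G$ with connection over $E$, whose curvature we call $H$.

Each background defines a sigma model, and T-duality is meant to say that two such models have the same quantum theory. The first conditions of this kind were Buscher's local rules for the metric, the B-field and the dilaton [Bu, GPR]. The global theory started with T-duality with H-flux [BEM, CG] and topological T-duality [BRS]. Kahle–Valentino added connections [KV].

Waldorf united these approaches in his *geometric T-duality correspondences*. His main theorem says that such a correspondence implies the Buscher rules locally, and implies each of the three global notions. He also shows that every topological correspondence carries some geometric structure.

Three questions remain. First, his definition forces the components $B_{fib}$ of the B-field along the fibres to vanish, whereas the general Buscher rules allow them. Second, his existence theorem produces a metric and a gerbe connection, and does not decide whether a *given* background has a dual. Third, his conditions are not compared with the quantum theory that motivates them.

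There is earlier work on each question. Belov–Hull–Minasian [BHM] analyse invariant gerbe connections with fibre components. Kim–Saemann [KS] propose a description of the corresponding moduli by higher groupoid bundles. The recent extension to 2-gerbes by Gagliardo–Saemann–Tellez-Dominguez [GST] again obtains duals for a suitable choice of connection.

On the quantum side, there are formal path integral arguments for general worldsheets [RV, AABL]. Schwarz–Tseytlin [ST] derived the dilaton shift from an analytic torsion, for $B_{fib}=0$ and with the zero modes treated on the sphere. Han–Mathai [HM1, HM2] prove T-duality for circle bundles in genus one and zero. Their statements concern twisted cohomology of mapping spaces rather than amplitudes.

We answer the first two questions completely, and the third for the quantization of the torus fibres. An *extended geometric T-duality correspondence* (Definition 4.1) is an isomorphism of gerbes over $E\times_X\hat E$, up to a 2-form, that is locally the Poincaré bundle between two backgrounds related by the general Buscher rules.

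For $b:X\to\mathfrak{so}(n,\mathbb R)$ put $b(\omega)=\frac12\sum b_{jk}\,\omega^j\wedge\omega^k$. We call $b$ a *polarization* if $H$ is invariant and
$$\mathcal G_0:=\mathcal G\otimes\mathcal I_{-b(\omega)}$$
is trivial, with its connection, on every fibre. Here $\mathcal I_B$ is the trivial gerbe with curving $B$. A *dilaton* is a smooth function $\Phi:X\to\mathbb R$.

A *worldsheet* is a closed connected oriented Riemannian surface $\Sigma$. Given $\phi:\Sigma\to X$, the sigma model integral over the lifts of $\phi$ to $E$ is Gaussian, so it can be defined by zeta regularization. With sources $a,\hat a\in\Omega^1(\Sigma,\mathbb R^n)$ for the momentum and winding currents, this gives a complex number $Z(\phi;a,\hat a)$; see Definition 6.2. We write $\mathrm e(r)=\exp(2\pi ir)$.

**Theorem 1.1.** *For geometric T-backgrounds $(E,g,\mathcal G)$ and $(\hat E,\hat g,\hat{\mathcal G})$ over $X$, the following are equivalent.*

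*(i) They are in extended geometric T-duality correspondence.*

*(ii) We have $g'=\hat g'$, and there are smooth $b,\hat b:X\to\mathfrak{so}(n,\mathbb R)$ with $(h+b)(\hat h+\hat b)=1$ such that*
$$\mathrm{Hol}_{\mathcal G}(s)=\mathrm{Hol}_{\hat{\mathcal G}}(\hat s)\;\mathrm e\Big(\int_\Sigma(s,\hat s)^*\big(\hat\omega\dot\wedge\omega+b(\omega)-\hat b(\hat\omega)\big)\Big)$$
*for all worldsheets $\Sigma$ and all $(s,\hat s):\Sigma\to E\times_X\hat E$.*

*(iii) There are polarizations $b,\hat b$ and dilatons $\Phi,\hat\Phi$ such that, for all $\Sigma,\phi,a,\hat a$,*
$$Z(\phi;a,\hat a)=e^{W((h+b)\circ\phi)}\,\hat Z(\phi;\hat a,a).\tag{1.1}$$

*The same $b,\hat b$ serve in all three statements. In (iii), $\Phi$ can be prescribed, and necessarily*
$$\hat\Phi=\Phi-\tfrac12\log\det(h+b).\tag{1.2}$$
*Waldorf's correspondences are exactly those with $b=0$, and for these $W=0$. Moreover, (i)–(iii) have the following consequences.*

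1. *The general Buscher rules hold locally.*
2. *$(E,\mathcal G)$ and $(\hat E,\hat{\mathcal G})$ are topologically T-dual.*
3. *$(E,H)$ and $(\hat E,\hat H)$ are T-dual as backgrounds with H-flux.*
4. *$(E,\omega,\mathcal G_0)$ and $(\hat E,\hat\omega,\hat{\mathcal G}_0)$ are in differential T-duality correspondence.*

To define $W$, let $\mathcal Q$ be the convex set of real matrices $Q=h+b$ whose symmetric part $h$ is positive definite. On $\mathcal Q$ consider the forms
$$\eta=h^{-1}db,\qquad \Xi=\operatorname{tr}\big(\tfrac16\eta^3-\tfrac12(h^{-1}dh)^2\eta\big),$$
and let a hat denote pullback along $Q\mapsto Q^{-1}$. For $Q:\Sigma\to\mathcal Q$ put
$$W(Q)=\frac1{16\pi}\int_\Sigma\operatorname{tr}(\eta\wedge*\eta-\hat\eta\wedge*\hat\eta)-\frac i{8\pi}\int_{[0,1]\times\Sigma}(\Xi-\hat\Xi),\tag{1.3}$$
where the second integrand is pulled back along $Q_t=(1-t)1+tQ$. This functional is local (Remark 6.7). It vanishes if $b=0$ or if $Q$ is constant, but not in general (Section 7).

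A Wess–Zumino term of this type is to be expected from the Green–Schwarz mechanism for $O(n,n)$ found in [EHS, BDH]. Theorem 1.1 gives the exact correction for zeta-regularized amplitudes in every genus.

The equivalence of (i) and (ii), and statements (1)–(4), are proved in Section 4. It turns out that the Poincaré condition, axiom (T3) of [W], follows from the other axioms. Statement (iii) is treated in Section 6. The converse direction rests on the fact that the amplitudes determine the background (Proposition 6.8), and on our second result.

**Theorem 1.2.** *Let $(E,g,\mathcal G)$ be a geometric T-background over $X$.*

*(a) It has an extended geometric T-dual if and only if $H$ is invariant and the Dixmier–Douady class of $\mathcal G$ lies in the second step $F^2H^3(E,\mathbb Z)$ of the Serre filtration.*

*(b) In that case, the equivalence classes of extended correspondences with this fixed left leg are in bijection with the polarizations. They form a torsor over $\mathfrak{so}(n,\mathbb Z)$.*

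*(c) It has a dual in Waldorf's sense if and only if $H$ is invariant and $\mathcal G$ is trivial, with its connection, on every fibre. That dual is unique up to equivalence.*

*(d) If $H$ is invariant, every topological T-duality correspondence with left leg $(E,\mathcal G)$ lifts to an extended geometric one, with the given metric and gerbe connection on the left leg.*

This is the geometric counterpart of the existence and classification results of Bunke–Rumpf–Schick [BRS]. It is proved in Section 5.

We do not define an integral over the maps $\phi:\Sigma\to X$; equation (1.1) is an identity between its integrands. We also make no claim that the amplitudes without sources suffice for the converse.

## 2 Preliminaries

All maps are smooth, and pullbacks along projections are suppressed. The symbol $\dot\wedge$ combines the wedge product with the standard bilinear form on $\mathbb R^n$ or $\mathbb C^n$. "Gerbe" means bundle gerbe with connection, and isomorphisms preserve connections unless stated otherwise.

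### 2.1 Bundle gerbes with connection

We use the following standard facts [CS, MSt, W0, NS].

**(G1)** A gerbe over $M$ has a holonomy $\mathrm{Hol}_{\mathcal G}(s)\in U(1)$ for each closed oriented surface $s:\Sigma\to M$. Holonomy is multiplicative in $\mathcal G$, equals $\mathrm e(\int s^*B)$ for $\mathcal I_B$, and equals $\mathrm e(\int H)$ on the boundary of a 3-chain. Gerbes with the same holonomies are isomorphic.

**(G2)** A gerbe with vanishing Dixmier–Douady class has a trivialization $\mathcal G\to\mathcal I_B$. The category of isomorphisms $\mathcal I_{B_1}\to\mathcal I_{B_2}$ is equivalent to that of circle bundles with connection of curvature $B_2-B_1$. Composition corresponds to the tensor product.

**(G3)** Trivializations $\mathcal S_i:\mathcal G|_{V_i}\to\mathcal I_{B_i}$ over an open cover give *transition data*: the forms $B_i$, the bundles $\mathcal S_j\circ\mathcal S_i^{-1}$, and their associative products over triple intersections. All such data occur. They determine $\mathcal G$, together with the $\mathcal S_i$, up to an isomorphism that is unique up to 2-isomorphism.

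**(G4)** Every bundle gerbe admits a connection. An isomorphism between the bundle gerbes underlying $\mathcal G$ and $\mathcal G'$ admits a connection that makes it an isomorphism $\mathcal G\to\mathcal G'\otimes\mathcal I_\varrho$ for some 2-form $\varrho$. By changing this connection one can add any exact form to $\varrho$.

### 2.2 Torus bundles and the Poincaré bundle

An invariant metric on $E$ has the form $g=g'+\omega^{\rm tr}h\,\omega$ for a unique triple $(\omega,g',h)$. We put $F=d\omega$. A local trivialization of $E$ gives a fibre coordinate $\theta\in\mathbb T^n$, and then $\omega=A+d\theta$.

**Lemma 2.1.** *Let $C$ be a form on a manifold with a torus action. If $dC$ is invariant, then $C$ differs from its average by an exact form.*

*Proof.* The difference is closed and has average zero. Averaging is chain homotopic to the identity, so the difference is exact. ∎

We normalize the holonomy of a torus bundle along a loop as $\oint A$ modulo integers, where $A$ is the connection form in a trivialization along the loop.

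**Lemma 2.2.** *Let $L$ be a circle bundle with connection over $E$, of curvature $\beta+\alpha\dot\wedge\omega$ with $\beta,\alpha$ forms on $X$. Its holonomies along the coordinate circles of the fibres define a map $\tau_L:X\to\mathbb T^n$. This map is additive in $L$ and satisfies $d\tau_L=\alpha$. Pullback is an equivalence from circle bundles with connection over $X$ to bundles $L$ with $\tau_L=0$.*

*Proof.* The bundle is flat on the fibres, so $\tau_L$ is well defined. Stokes' theorem gives $d\tau_L=\alpha$. If $\tau_L=0$, parallel transport along the fibres lifts the $\mathbb T^n$-action to $L$. Since then $\alpha=0$, the connection is basic for this action and descends to $L/\mathbb T^n$. Isomorphisms commute with parallel transport, so they descend too. ∎

The Poincaré bundle $\mathcal P$ over $\mathbb T^n\times\mathbb T^n$ has curvature $d\hat\theta\dot\wedge d\theta$ and is trivial, with its connection, over both axes [W, §2.2]. Hence its holonomies along $\mathbb T^n\times\{\hat\theta\}$ are given by $\tau_{\mathcal P}=\hat\theta$.

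## 3 Buscher rules with fibre components

Let $g$ be an invariant metric and $B$ an invariant 2-form on $U\times\mathbb T^n$. Split the bilinear form $\mathcal E=g+B$ into blocks, with index 1 for the base and 2 for the fibre. The *general Buscher rules* [GPR] are
$$\hat g+\hat B=\begin{pmatrix}\mathcal E_{11}-\mathcal E_{12}\mathcal E_{22}^{-1}\mathcal E_{21}&\mathcal E_{12}\mathcal E_{22}^{-1}\\-\mathcal E_{22}^{-1}\mathcal E_{21}&\mathcal E_{22}^{-1}\end{pmatrix}.\tag{3.1}$$
As in the dimensional reduction of Maharana–Schwarz [MS], we write, uniquely,
$$B=\beta+C\dot\wedge\omega+b(\omega),\qquad Q=h+b,$$
with $\beta,C,b$ defined on $U$. We do the same on the dual side and put $\rho=\hat\omega\dot\wedge\omega$.

**Lemma 3.1.** *The rules (3.1) hold if and only if $\hat g'=g'$, $\hat Q=Q^{-1}$ and*
$$B-\hat B+d\hat\theta\dot\wedge d\theta=\rho+b(\omega)-\hat b(\hat\omega).\tag{3.2}$$

*Proof.* In terms of the parameters $(g',\beta,A,C,Q)$,
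$$\mathcal E=\begin{pmatrix}g'+\beta+A^{\rm tr}QA+C^{\rm tr}A-A^{\rm tr}C&A^{\rm tr}Q+C^{\rm tr}\\QA-C&Q\end{pmatrix}.$$
The right side of (3.1) is therefore
$$\begin{pmatrix}g'+\beta+C^{\rm tr}Q^{-1}C&C^{\rm tr}Q^{-1}+A^{\rm tr}\\Q^{-1}C-A&Q^{-1}\end{pmatrix}.$$
This matrix has the parameters $(g',\,\beta-A\dot\wedge C,\,C,\,A,\,Q^{-1})$. On the other hand, the terms of (3.2) with $d\theta$, with $d\hat\theta$ and with neither say that $\hat A=C$, $\hat C=A$ and $\hat\beta=\beta-A\dot\wedge C$. ∎

## 4 Extended geometric T-duality

### 4.1 Basic definitions

**Definition 4.1.** An *extended geometric T-duality correspondence* between two geometric T-backgrounds consists of a 2-form $\varrho$ and an isomorphism $\mathcal D:\mathcal G\to\hat{\mathcal G}\otimes\mathcal I_\varrho$ over $E\times_X\hat E$. Near every point of $X$ there must be fibre coordinates $\theta,\hat\theta$ and trivializations $\mathcal T:\mathcal G\to\mathcal I_B$ and $\hat{\mathcal T}:\hat{\mathcal G}\to\mathcal I_{\hat B}$, with $B,\hat B$ invariant, such that:

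- **(E1)** $(g,B)$ and $(\hat g,\hat B)$ satisfy (3.1);
- **(E2)** $(\hat{\mathcal T}\otimes\mathrm{id})\circ\mathcal D\circ\mathcal T^{-1}$ is isomorphic to $(\theta,\hat\theta)^*\mathcal P$.

Two correspondences with the same left leg are *equivalent* if there are an isometric bundle isomorphism $f:\hat E\to\hat E'$ with $(\mathrm{id}\times f)^*\varrho'=\varrho$, an isomorphism $\mathcal B:\hat{\mathcal G}\to f^*\hat{\mathcal G}'$, and a 2-isomorphism $(\mathcal B\otimes\mathrm{id})\circ\mathcal D\cong(\mathrm{id}\times f)^*\mathcal D'$.

The next lemma shows that the Poincaré bundle appears by itself.

**Lemma 4.2.** *Let $\mathcal G_0,\hat{\mathcal G}_0$ be any gerbes over $(E,\omega)$ and $(\hat E,\hat\omega)$, and let $\mathcal D:\mathcal G_0\to\hat{\mathcal G}_0\otimes\mathcal I_\rho$ be any isomorphism. Over a contractible open set $U\subset X$ with fibre coordinates $\theta,\hat\theta$, there are $\beta\in\Omega^2(U)$ and trivializations*
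$$\mathcal T:\mathcal G_0\to\mathcal I_{\beta+\hat A\dot\wedge\omega},\qquad\hat{\mathcal T}:\hat{\mathcal G}_0\to\mathcal I_{\beta+A\dot\wedge d\hat\theta}$$
*that satisfy (E2).*

*Proof.* On the slice $\hat\theta=0$, the gerbe $\hat{\mathcal G}_0$ is pulled back from $U$. It is thus isomorphic to some $\mathcal I_\beta$, and restricting $\mathcal D$ gives $\mathcal T$. In the same way, the slice $\theta=0$ gives $\hat{\mathcal T}:\hat{\mathcal G}_0\to\mathcal I_{\beta'+A\dot\wedge d\hat\theta}$ for some $\beta'\in\Omega^2(U)$.

The composite in (E2) is a bundle $L$ with curvature
$$\beta'+A\dot\wedge d\hat\theta+\rho-\beta-\hat A\dot\wedge\omega=\beta'-\beta+d\hat\theta\dot\wedge d\theta.$$
So $\beta'-\beta$ is closed, hence exact. After changing $\hat{\mathcal T}$ by a bundle over $U$ we have $\beta'=\beta$. Now $L\otimes\mathcal P^{-1}$ is flat on $U\times\mathbb T^n\times\mathbb T^n$, so it is a tensor product of flat bundles from the two tori. Absorb one into $\mathcal T$ and the other into $\hat{\mathcal T}$. ∎

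**Proposition 4.3.** *An isomorphism $\mathcal D:\mathcal G\to\hat{\mathcal G}\otimes\mathcal I_\varrho$ is an extended geometric T-duality correspondence if and only if*
$$g'=\hat g',\qquad\varrho=\rho+b(\omega)-\hat b(\hat\omega),\qquad(h+b)(\hat h+\hat b)=1\tag{4.1}$$
*for some $b,\hat b:X\to\mathfrak{so}(n,\mathbb R)$. These maps are then unique, and they are polarizations.*

*Proof.* Taking curvatures in (E2) gives $\varrho=B-\hat B+d\hat\theta\dot\wedge d\theta$. By (E1) and Lemma 3.1, (4.1) holds locally. The restrictions of $\varrho$ to the two kinds of fibres determine $b$ and $\hat b$, so these maps are unique and globally defined.

Conversely, assume (4.1). Then $\mathcal D$ is the same as an isomorphism
$$\mathcal D:\mathcal G_0\to\hat{\mathcal G}_0\otimes\mathcal I_\rho.\tag{4.2}$$
Apply Lemma 4.2 and add $b(\omega)$ and $\hat b(\hat\omega)$ to the two curvings. This gives (E2), hence (3.2), hence (E1). The curvings in Lemma 4.2 are invariant and vanish on the fibres, so $b$ and $\hat b$ are polarizations. ∎

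Together with (G1), this proves the equivalence of (i) and (ii) in Theorem 1.1.

### 4.2 Relation to other forms of T-duality

A geometric T-duality correspondence in the sense of [W, §4.1] is an isomorphism $\mathcal G\to\hat{\mathcal G}\otimes\mathcal I_\rho$ subject to three axioms. Axiom (T1) is $g'=\hat g'$, axiom (T2) is $\hat h=h^{-1}$, and axiom (T3) asks for local trivializations satisfying (E2). Proposition 4.3 gives at once:

**Corollary 4.4.** *Waldorf's correspondences are the extended ones with $b=0$. Axiom (T3) is redundant.*

We can now prove statements (1)–(4) of Theorem 1.1. Statement (1) is (E1). A topological T-duality correspondence is an isomorphism satisfying (E2) without connections [W, §4.3], so (2) follows.

T-duality with H-flux asks for an invariant 2-form with differential $H-\hat H$ that pairs the two vertical spaces non-degenerately [CG]. By (4.1), $\varrho$ is such a form, which gives (3).

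A differential T-duality correspondence is an isomorphism (4.2) satisfying (T3), so Lemma 4.2 gives (4). These correspondences are compared with the pairs of Kahle–Valentino in [W, §6.3].

## 5 Local perspective: existence and uniqueness of duals

### 5.1 Frames

Call a gerbe $\mathcal G_0$ over $(E,\omega)$ *adapted* if its curvature $H_0$ is invariant and it is isomorphic to $\mathcal I_0$ on each fibre. A *frame* over $U\subset X$ is a fibre coordinate $\theta$ together with a trivialization
$$\mathcal T:\mathcal G_0\to\mathcal I_{\beta+\hat A\dot\wedge\omega},\qquad\beta\in\Omega^2(U),\quad\hat A\in\Omega^1(U,\mathbb R^n).$$

**Lemma 5.1.** *An adapted gerbe has a frame over every contractible open set.*

*Proof.* The space $E|_U$ retracts onto a fibre, so $\mathcal G_0\cong\mathcal I_B$ there. By Lemma 2.1 we may take $B$ invariant, say $B=\beta+C\dot\wedge\omega+c(\omega)$. Triviality on the fibres makes the matrix $c$ integral, hence constant. Thus $c(d\theta)$ is closed with integral periods, and we may subtract it from $B$. What remains has the required form. ∎

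In a frame, the contraction of $H_0$ with the vertical vector $v\in\mathbb R^n$ is
$$\iota_vH_0=v\cdot\hat F,\qquad\hat F:=d\hat A.\tag{5.1}$$
In particular, $\hat F\in\Omega^2(X,\mathbb R^n)$ is globally defined.

### 5.2 Construction of the dual

The dual torus parametrizes the trivializations of the gerbe on a fibre. This idea appears in Hitchin's account of mirror symmetry [Hi]; see Bunke–Nikolaus [BN] for a related topological construction. We carry it out with all connections.

**Proposition 5.2.** *For every adapted $\mathcal G_0$ over $(E,\omega)$ there are a principal $\mathbb T^n$-bundle with connection $(\hat E,\hat\omega)$, a gerbe $\hat{\mathcal G}_0$ over it, and an isomorphism (4.2). They are unique up to isomorphisms of $(\hat E,\hat\omega)$ and $\hat{\mathcal G}_0$ that are compatible with $\mathcal D$ up to 2-isomorphism. The curvature of $\hat\omega$ is $\hat F$.*

*Proof.* Choose frames $(\theta_i,\mathcal T_i)$ over a cover $\{U_i\}$. The bundle $L_{ij}=\mathcal T_j\circ\mathcal T_i^{-1}$ has curvature $\beta_j-\beta_i+(\hat A_j-\hat A_i)\dot\wedge\omega$. By Lemma 2.2, the maps $\tau_{ij}=\tau_{L_{ij}}$ form a cocycle with $d\tau_{ij}=\hat A_j-\hat A_i$. Define $\hat E$ and $\hat\omega$ by
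$$\hat\theta_j=\hat\theta_i-\tau_{ij},\qquad\hat\omega=\hat A_i+d\hat\theta_i.\tag{5.2}$$

Consider $\mathcal K=\mathcal G_0\otimes\mathcal I_{-\rho}$ over $E\times_X\hat E$. Composing $\mathcal T_i\otimes\mathrm{id}$ with $\mathcal P_i=(\theta_i,\hat\theta_i)^*\mathcal P$ gives trivializations
$$\mathcal S_i:\mathcal K\to\mathcal I_{\hat B_i},\qquad\hat B_i=\beta_i+A_i\dot\wedge d\hat\theta_i.$$
The forms $\hat B_i$ come from $\hat E$. The transition bundles are $M_{ij}=\mathcal P_j\otimes L_{ij}\otimes\mathcal P_i^{-1}$. Along the fibres of $E\times_X\hat E\to\hat E$ they have
$$\tau_{M_{ij}}=\hat\theta_j+\tau_{ij}-\hat\theta_i=0.\tag{5.3}$$
By Lemma 2.2, the $M_{ij}$ and their products descend to $\hat E$. By (G3) they define a gerbe $\hat{\mathcal G}_0$ and an isomorphism $\mathcal K\to\hat{\mathcal G}_0$. This proves existence.

Now take any solution. Lemma 4.2 provides frames $\mathcal T_i$, coordinates $\hat\theta_i$ with $\hat\omega=\hat A_i+d\hat\theta_i$, and trivializations $\hat{\mathcal T}_i$ with $\hat{\mathcal T}_i\circ\mathcal D\cong\mathcal S_i$. The transition data of the $\mathcal S_i$ are therefore pulled back from those of the $\hat{\mathcal T}_i$. This forces (5.3), and hence (5.2). By Lemma 2.2 and (G3), the solution is equivalent to the one constructed from these frames.

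Finally, passing to a subfamily of frames that still covers $X$ gives an equivalent solution. Any two families are subfamilies of their union, so all solutions are equivalent. ∎

### 5.3 Polarizations

The word "polarization" is borrowed from a related topological notion of Nikolaus–Waldorf [NW]. Recall that $F^2H^3(E,\mathbb Z)$ consists of the classes that vanish over the 1-skeleton of $X$.

**Lemma 5.3.** *A polarization exists if and only if $H$ is invariant and the Dixmier–Douady class lies in $F^2H^3(E,\mathbb Z)$. The polarizations then form a torsor over $\mathfrak{so}(n,\mathbb Z)$.*

*Proof.* Assume $H$ is invariant. The bundle $E$ is trivial over the 1-skeleton. By the Künneth formula, a class lies in $F^2$ if and only if it vanishes on $\ell^*E\cong S^1\times\mathbb T^n$ for every loop $\ell$. The cohomology of this space is torsion free. So the condition is that $H$ integrates to zero over all its coordinate 3-tori.

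For the 3-tori inside a fibre this means, by invariance, that $H$ vanishes on the fibres. That is also necessary for a polarization, so assume it. The holonomies of $\mathcal G$ over the coordinate 2-tori of the fibres then define a smooth map
$$\bar b:X\to\mathfrak{so}(n,\mathbb R)/\mathfrak{so}(n,\mathbb Z).$$
By (G1), the polarizations are exactly the lifts of $\bar b$, and the integrals of $H$ over the remaining 3-tori are the winding numbers of $\bar b\circ\ell$. The claim follows from covering theory. ∎

*Proof of Theorem 1.2.* By Proposition 4.3, every correspondence determines a polarization $b$, and equivalent correspondences determine the same one. Given $b$, a correspondence amounts to a solution of (4.2), because (4.1) then fixes $\hat g$, $\hat b$ and $\hat{\mathcal G}$. Parts (a) and (b) follow from Proposition 5.2 and Lemma 5.3. Part (c) is the case $b=0$, by Corollary 4.4.

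For (d), choose a connection $\hat\omega'$ on $\hat E$. By (G4) and Lemma 2.1, choose a connection on $\hat{\mathcal G}$ with invariant curvature. Give $\mathcal D$ a connection, so that $\mathcal D:\mathcal G\to\hat{\mathcal G}\otimes\mathcal I_\varrho$. Since $d\varrho=H-\hat H$ is $\mathbb T^{2n}$-invariant, we can arrange that $\varrho$ is invariant. Then
$$\varrho=b(\omega)+(M\hat\omega'+\alpha)\dot\wedge\omega+\hat C,$$
where $b$, the matrix $M$ and the 1-form $\alpha$ are defined on $X$, and $\hat C$ on $\hat E$.

Over a point of $X$, put connections on the two trivializations in the topological Poincaré condition. If their curvings are $B$ and $\hat B$, then $\hat B-B+\varrho$ is cohomologous to $d\hat\theta\dot\wedge d\theta$. Integrating over the coordinate 2-tori with one circle in each factor gives $M=1$.

Put $\hat\omega=\hat\omega'+\alpha$ and $\hat h+\hat b=(h+b)^{-1}$, and let $\hat g$ correspond to $(\hat\omega,g',\hat h)$. After adding $\hat C+\hat b(\hat\omega)$ to the curving of $\hat{\mathcal G}$, condition (4.1) holds. ∎

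## 6 Relation to sigma model amplitudes

### 6.1 Operators on the worldsheet

Fix a worldsheet $\Sigma$ with Gauss curvature $K$. Functions are integrated against the area form. Write $\Omega^k=\Omega^k(\Sigma,\mathbb C^n)$, and let $\langle\alpha,\alpha'\rangle=\int\alpha\dot\wedge\alpha'$ be the skew pairing on $\Omega^1$. For $Q=h+b:\Sigma\to\mathcal Q$ define
$$J=h*-\,ib,\qquad q(\alpha,\alpha')=\langle\alpha,J\alpha'\rangle,\qquad\delta=-h^{-1}*dJ,\qquad\Delta=\delta d.$$
The form $q$ is symmetric and complex bilinear, and we abbreviate $q(\alpha)=q(\alpha,\alpha)$. We have
$$\operatorname{Re}q(\bar\alpha,\alpha)=\|\alpha\|_h^2,\qquad\int u^{\rm tr}h\Delta u'=q(du,du').\tag{6.1}$$
A hat denotes the same objects for $\hat Q=Q^{-1}$. The operator $J$ acts as $-iQ$ on $(1,0)$-forms and as $iQ^{\rm tr}$ on $(0,1)$-forms. Hence
$$\hat J=-J^{-1},\qquad\hat q(\alpha)=q(\hat J\alpha),\qquad q(\hat J\alpha,\alpha')=\langle\alpha,\alpha'\rangle.\tag{6.2}$$

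The operator $\Delta$ is of Laplace type, though in general not self-adjoint. By (6.1) its kernel consists of the constants. Since its index is zero, its image is the complementary subspace $\{u:\int hu=0\}$. On that subspace its real part is bounded below by a positive constant, so $e^{-\varepsilon\Delta}$ decays exponentially there.

Let $\zeta$ be the zeta function of $\Delta$ on this subspace, defined with the principal branch. Put
$$\log\det{}'\Delta=-\zeta'(0),\qquad\mathcal N(Q)=\det\Big(\int h\Big)^{1/2}\exp\big(-\tfrac12\log\det{}'\Delta\big).$$

**Lemma 6.1.** *Let $\mathcal H=\{\alpha\in\Omega^1:d\alpha=0,\ dJ\alpha=0\}$. There is a $q$-orthogonal decomposition*
$$\Omega^1=\mathcal H\oplus d\Omega^0\oplus\hat Jd\Omega^0,\tag{6.3}$$
*and $\mathcal H\cong H^1(\Sigma,\mathbb C^n)$. Let $\Lambda\subset\mathcal H$ correspond to $H^1(\Sigma,\mathbb Z^n)$. The Gram matrix $\Gamma$ of $q$ in a basis of $\Lambda$ has positive definite real part. The $q$-dual lattice of $\Lambda$ in $\mathcal H$ is $\hat J\hat\Lambda$.*

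*Proof.* Given $\alpha$, we can solve $dJdu=dJ\alpha$ and $d\hat Jdu'=d\alpha$, since both right sides have integral zero. Then $\alpha-du-\hat Jdu'\in\mathcal H$. Applying $d$ and $dJ$ shows that the sum is direct, and that closed forms have no third component. Orthogonality follows from Stokes' theorem.

If $\alpha\in\mathcal H$ represents a real class, then $\bar\alpha-\alpha$ is exact. So $q(\alpha)=q(\bar\alpha,\alpha)$, and $\operatorname{Re}\Gamma>0$ by (6.1). Finally $\hat J\hat{\mathcal H}=\mathcal H$, and the last claim follows from (6.2) and the unimodularity of the intersection form. ∎

We use the branch of $\log\det\Gamma$ that is continuous on symmetric matrices with positive definite real part and real on real ones. In genus zero it is $0$.

### 6.2 Amplitudes

Consider a geometric T-background with a polarization $b$ and a dilaton $\Phi$. Given $\phi:\Sigma\to X$, apply Section 6.1 to $Q=(h+b)\circ\phi$. For a lift $s:\Sigma\to E$ of $\phi$ and real 1-forms $a,\hat a$, put
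$$\begin{aligned}c(\phi)&=\exp\Big(-\pi\int|d\phi|_{g'}^2-\frac1{2\pi}\int K\,\phi^*\Phi\Big),\\\chi(s)&=\mathrm e\big(\langle\hat a,s^*\omega\rangle+\tfrac12\langle\hat a,a\rangle\big)\,\mathrm{Hol}_{\mathcal G_0}(s),\\\mathcal A(s;a,\hat a)&=c(\phi)\,e^{-\pi q(s^*\omega+a)}\,\chi(s).\end{aligned}$$
Without sources this is the usual sigma model integrand, which does not depend on the polarization:
$$\mathcal A(s;0,0)=\exp\Big(-\pi\int|ds|_g^2-\frac1{2\pi}\int K\,\phi^*\Phi\Big)\mathrm{Hol}_{\mathcal G}(s).$$

Lifts exist if and only if $\int\phi^*F=0$. They then form a torsor over $C^\infty(\Sigma,\mathbb T^n)$, and the components form a torsor over $H^1(\Sigma,\mathbb Z^n)$. For $u:\Sigma\to\mathbb R^n$, apply (G1) and (5.1) to the homotopy $s+tu$. This gives
$$\mathrm{Hol}_{\mathcal G_0}(s+u)=\mathrm{Hol}_{\mathcal G_0}(s)\,\mathrm e\Big(\int u\cdot\phi^*\hat F\Big).\tag{6.4}$$
Therefore $\mathcal A(s+u)=\mathcal A(s)\exp(-\pi q(du)-2\pi\ell_s(u))$, where
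$$\ell_s(u)=q(s^*\omega+a,du)-i\langle\hat a,du\rangle-i\int u\cdot\phi^*\hat F.$$

The integral over the torus of constant $u$ vanishes unless $\int\phi^*\hat F=0$. We call $\phi$ *admissible* if $\int\phi^*F=\int\phi^*\hat F=0$. In that case $\ell_s$ vanishes on constants. So there is $u_s\in\Omega^0$, unique up to a constant, with $q(du_s,du)=-\ell_s(u)$ for all $u$. The critical value
$$\mathcal A^{\rm crit}([s])=\mathcal A(s)\,e^{\pi q(du_s)}\tag{6.5}$$
of the complexified function $u\mapsto\mathcal A(s+u)$ depends only on the component $[s]$.

**Definition 6.2.** The *amplitude* is
$$Z(\phi;a,\hat a)=\mathcal N(Q)\sum_{[s]}\mathcal A^{\rm crit}([s];a,\hat a)$$
if $\phi$ is admissible, and zero otherwise.

This is the standard zeta-regularized Gaussian integral for the $L^2$-metric defined by $g$. The first factor of $\mathcal N$ is the volume of the torus of constant maps. The sum converges absolutely by (6.6) below, which always applies because a dual exists.

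### 6.3 Poisson summation

**Proposition 6.3.** *For an extended correspondence with its polarizations $b,\hat b$, and for arbitrary dilatons,*
$$Z(\phi;a,\hat a)=\frac{c(\phi)}{\hat c(\phi)}\cdot\frac{\mathcal N(Q)}{\mathcal N(\hat Q)\,(\det\Gamma)^{1/2}}\cdot\hat Z(\phi;\hat a,a).$$

*Proof.* By Lemma 4.2, duality exchanges $F$ and $\hat F$. So admissibility means the same on both sides, and we may assume it. The isomorphism (4.2) gives, for all lifts $s,\hat s$,
$$\chi(s)=\hat\chi(\hat s)\,\mathrm e\big(\langle\hat s^*\hat\omega+\hat a,\ s^*\omega+a\rangle\big),$$
where $\hat\chi$ is formed with the sources exchanged.

Fix lifts $s_0,\hat s_0$, and put $\xi=s_0^*\omega+a$ and $w=\hat J(\hat s_0^*\hat\omega+\hat a)$. For other lifts put $\alpha=s^*\omega-s_0^*\omega$ and $\alpha'=\hat J(\hat s^*\hat\omega-\hat s_0^*\hat\omega)$. By (6.2),
$$\begin{aligned}\mathcal A(s)&=c\,\hat\chi(\hat s_0)\exp\big(-\pi q(\xi+\alpha)+2\pi i\,q(w,\xi+\alpha)\big),\\\hat{\mathcal A}(\hat s)&=\hat c\,\hat\chi(\hat s_0)\exp\big(-\pi q(w+\alpha')-2\pi i\,q(\alpha',\xi)\big).\end{aligned}$$

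Denote the three components in (6.3) by the indices $0,1,2$. On a complexified component of lifts, $\alpha$ ranges over $m+d\Omega^0$ with $m\in\Lambda$. Likewise $\alpha'$ ranges over $k+\hat Jd\Omega^0$ with $k\in\hat J\hat\Lambda$. The critical points are given by $\xi_1+\alpha_1=iw_1$ and $w_2+\alpha_2'=-i\xi_2$. With
$$D=\hat\chi(\hat s_0)\exp\big(-\pi q(w_1)-\pi q(\xi_2)+2\pi i\,q(w_2,\xi_2)\big)$$
we obtain
$$Z=c\,D\,\mathcal N(Q)\sum_{m\in\Lambda}\exp\big(-\pi q(\xi_0+m)+2\pi i\,q(w_0,\xi_0+m)\big),\tag{6.6}$$
$$\hat Z=\hat c\,D\,\mathcal N(\hat Q)\sum_{k\in\hat J\hat\Lambda}\exp\big(-\pi q(w_0+k)-2\pi i\,q(k,\xi_0)\big).$$
By Lemma 6.1, both sums converge absolutely and the two lattices are dual. The Poisson formula for a Gaussian says that the first sum is $(\det\Gamma)^{-1/2}$ times the second. ∎

### 6.4 The anomaly

It remains to compute the middle factor in Proposition 6.3. It equals $e^{-T/2}$, where
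$$T(Q)=\log\det{}'\Delta-\log\det{}'\hat\Delta-\log\det\!\int h+\log\det\!\int\hat h+\log\det\Gamma.$$

**Proposition 6.4.** *For every worldsheet and every $Q:\Sigma\to\mathcal Q$,*
$$T(Q)=-\frac1{2\pi}\int K\log\det Q-2W(Q).$$

The idea of varying this ratio as a torsion is due to Schwarz–Tseytlin [ST]. For $b=0$ the formula is a case of the anomaly formula of Bismut–Zhang [BZ]. Torsions of complex bilinear forms were studied by Burghelea–Haller [BH]. For $b\neq0$, our form $q$ is not induced by a symmetric form on the coefficient bundle, and this is the source of $W$.

We use the following result on heat kernels [Gi, §4.1], [BGV, Ch. 2]. An operator of Laplace type on $\Sigma$, self-adjoint or not, can be written uniquely as $L=-(\operatorname{tr}\nabla^2+\mathsf E)$ with a connection $\nabla$ and an endomorphism $\mathsf E$. For every endomorphism $Y$,
$$\operatorname{Tr}(Ye^{-\varepsilon L})=\frac1{4\pi}\int\operatorname{tr}\Big(Y\Big(\frac1\varepsilon+\frac K3+\mathsf E\Big)\Big)+O(\varepsilon).\tag{6.7}$$
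The heat kernel and its expansion depend smoothly on parameters, and Duhamel's formula holds.

Suppose that the metric is $e^{2\psi}|dz|^2$ and that $L=-4e^{-2\psi}(\partial\bar\partial+\mathsf a\bar\partial+\mathsf b\partial+\mathsf c)$, where $\partial=\partial_z$. Then $\nabla$ has the components $\partial+\mathsf a$ and $\bar\partial+\mathsf b$, and
$$\tfrac12e^{2\psi}\mathsf E=2\mathsf c-\bar\partial\mathsf a-\partial\mathsf b-\mathsf{ab}-\mathsf{ba}.\tag{6.8}$$

Let $Q_t$ be a smooth family, with $t$-derivatives denoted by dots. On $\Omega^1$ define
$$\Delta_1=d\delta+J^{-1}d\hat\delta J,\qquad Y=J^{-1}\dot J.$$
The operator $\Delta_1$ vanishes on $\mathcal H$, and it satisfies $\Delta_1d=d\Delta$ and $\Delta_1\hat Jd=\hat Jd\hat\Delta$. It is of Laplace type by (6.11) below. Let $\mathsf E,\hat{\mathsf E},\mathsf E_1$ be the endomorphisms of $\Delta,\hat\Delta,\Delta_1$.

**Lemma 6.5.** *We have*
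$$\dot T=\frac1{4\pi}\int\Big(-\operatorname{tr}(h^{-1}\dot h\,\mathsf E)+\operatorname{tr}(\hat h^{-1}\dot{\hat h}\,\hat{\mathsf E})+\operatorname{tr}(Y\mathsf E_1)\Big).\tag{6.9}$$

*Proof.* Differentiation gives
$$\dot\Delta=-h^{-1}\dot h\Delta+\delta Yd,\qquad\dot{\hat\Delta}=-\hat h^{-1}\dot{\hat h}\hat\Delta-\hat\delta JYJ^{-1}d.$$
We also have $de^{-\varepsilon\Delta}\delta+J^{-1}de^{-\varepsilon\hat\Delta}\hat\delta J=\Delta_1e^{-\varepsilon\Delta_1}$. Duhamel's formula and cyclicity of the trace therefore give
$$\partial_t\big(\operatorname{Tr}e^{-\varepsilon\Delta}-\operatorname{Tr}e^{-\varepsilon\hat\Delta}\big)=\varepsilon f'(\varepsilon),$$
where
$$f(\varepsilon)=-\operatorname{Tr}(h^{-1}\dot he^{-\varepsilon\Delta})+\operatorname{Tr}(\hat h^{-1}\dot{\hat h}e^{-\varepsilon\hat\Delta})+\operatorname{Tr}(Ye^{-\varepsilon\Delta_1}).$$

Since $\hat h=Q^{-1}h(Q^{\rm tr})^{-1}$, we have $-\operatorname{tr}(h^{-1}\dot h)+\operatorname{tr}(\hat h^{-1}\dot{\hat h})+\operatorname{tr}Y=0$ pointwise. So the terms $1/\varepsilon$ and $K/3$ of (6.7) cancel in $f$, and $f(0)$ is the right side of (6.9).

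As $\varepsilon\to\infty$, the function $f$ converges exponentially. Taking the Mellin transform and integrating by parts gives $\partial_t(\zeta-\hat\zeta)(p)=-p\,(f(0)-f(\infty))+O(p^2)$. That is,
$$\partial_t(\log\det{}'\Delta-\log\det{}'\hat\Delta)=f(0)-f(\infty).$$

The limit of $e^{-\varepsilon\Delta}$ is the projection $u\mapsto(\int h)^{-1}\int hu$. The first two terms of $f(\infty)$ are thus $-\partial_t\log\det\int h$ and $\partial_t\log\det\int\hat h$. The limit of $e^{-\varepsilon\Delta_1}$ is the $q$-orthogonal projection onto $\mathcal H$. Let $\alpha_j\in\mathcal H$ represent a fixed integral basis. Then $\dot\alpha_j$ is exact, so $\dot\Gamma_{jk}=q(\alpha_j,Y\alpha_k)$. The third term is therefore $\partial_t\log\det\Gamma$. Altogether $\dot T=f(0)$. ∎

To evaluate (6.9), put $R=Q^{\rm tr}$ and $S=Q+R=2h$, and introduce
$$\lambda=S^{-1}Q,\qquad\lambda'=S^{-1}R=1-\lambda,\qquad\mu=Q^{-1}dQ,\qquad\nu=R^{-1}dR,$$
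$$P=S^{-1}dQ=\lambda\mu,\qquad N=S^{-1}dR=\lambda'\nu.$$
Then $\eta=P-N$ and $h^{-1}dh=P+N$. Expanding the definition of $\Xi$ gives
$$\Xi=\operatorname{tr}\big(\tfrac13N^3-\tfrac13P^3+PN^2-P^2N\big).$$
We have $\hat S^{-1}=Q\lambda'=R\lambda$, and
$$dP=-(P+N)P,\quad dN=-(P+N)N,\quad\hat P=-RPQ^{-1},\quad\hat N=-QNR^{-1}.\tag{6.10}$$

In the next two proofs, $z=x+iy$ is a holomorphic coordinate. The symbols $P,\bar P,P_t$ stand for the values of the 1-form $P$ on $\partial,\bar\partial,\partial_t$, and likewise for the other 1-forms.

**Lemma 6.6.** *Put*
$$G=\partial\bar P-(P-N)\bar N,\qquad G'=\bar\partial N+(\bar P-\bar N)P,\qquad\Theta=\operatorname{tr}(P_tG+N_tG').$$
*Then $\Theta\,dx\,dy$ does not depend on the coordinate, and*
$$\dot T=\frac1\pi\int(\Theta-\hat\Theta)\,dx\,dy-\frac1{2\pi}\int K\,\partial_t\log\det Q.$$

*Proof.* The first claim holds because $G$ and $G'$ transform like the coefficient of $dz\,d\bar z$.

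*Step 1: the operators.* For $\alpha=\alpha_1dz+\alpha_2d\bar z$ the definitions give
$$\delta\alpha=-4e^{-2\psi}S^{-1}\big(\bar\partial(Q\alpha_1)+\partial(R\alpha_2)\big),\qquad\hat\delta J\alpha=4ie^{-2\psi}\hat S^{-1}(\bar\partial\alpha_1-\partial\alpha_2).$$
Using $\hat S^{-1}=Q\lambda'=R\lambda$, we find
$$\begin{aligned}-\tfrac14e^{2\psi}\Delta u&=\partial\bar\partial u+N\bar\partial u+\bar P\partial u,\\-\tfrac14e^{2\psi}(\Delta_1\alpha)_1&=(\partial-2\partial\psi)(\bar\partial\alpha_1+\bar P\alpha_1+N\alpha_2)+\mu\lambda'(\bar\partial\alpha_1-\partial\alpha_2),\\-\tfrac14e^{2\psi}(\Delta_1\alpha)_2&=(\bar\partial-2\bar\partial\psi)(\partial\alpha_2+\bar P\alpha_1+N\alpha_2)+\bar\nu\lambda(\partial\alpha_2-\bar\partial\alpha_1).\end{aligned}\tag{6.11}$$
Moreover $Y=\operatorname{diag}(\mu_t,\nu_t)$ and $h^{-1}\dot h=P_t+N_t$.

These formulas are symmetric under the simultaneous exchange of $Q$ with $R$, $\partial$ with $\bar\partial$, and $\alpha_1$ with $\alpha_2$. We will not use the relation $R=Q^{\rm tr}$ in the calculation. So it suffices to treat the terms of (6.9) that contain $\dot Q$. They are
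$$I=\operatorname{tr}(-P_t\mathsf E+\hat P_t\hat{\mathsf E}+\mu_t\mathsf E_{11}),$$
where $\mathsf E_{11}$ is the upper left block of $\mathsf E_1$.

*Step 2: the endomorphisms.* Fix a point, and choose $z$ so that $\psi$ and $d\psi$ vanish there. At this point $K=-4\partial\bar\partial\psi$. Define
$$\kappa=Q^{-1}\partial\bar\partial Q-\mu\bar P,\qquad\mathsf U=\partial\bar P+N\bar P=\lambda\kappa,\qquad\mathsf V=\bar\partial N+\bar PN=S^{-1}\partial\bar\partial R-\bar NN.$$
Formula (6.8) gives $\frac12\mathsf E=-\mathsf U-\mathsf V$. For $\Delta_1$, the coefficients are
$$\mathsf a=\begin{pmatrix}\mu\lambda'-2\partial\psi&0\\\bar P-\bar\nu\lambda&N\end{pmatrix},\qquad\mathsf b=\begin{pmatrix}\bar P&N-\mu\lambda'\\0&\bar\nu\lambda-2\bar\partial\psi\end{pmatrix},$$
and $\mathsf c_{11}=\partial\bar P$ at our point. Hence
$$\tfrac12(\mathsf E_{11}+K)=\partial\bar P-\bar\partial(\mu\lambda')-\bar P\mu\lambda'-N\bar P+(N-\mu\lambda')\bar\nu\lambda.$$
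From $\bar\partial\lambda'=\bar N\lambda-\bar P\lambda'$ we get $\bar\partial(\mu\lambda')=\kappa\lambda'-\bar\mu\mu\lambda'+\mu\bar N\lambda$. Therefore
$$\tfrac12(\mathsf E_{11}+K)=\lambda\kappa-\kappa\lambda'+\lambda'\bar\mu\mu\lambda'-2N\bar P-2\mu\bar N\lambda+N\bar\nu\lambda.\tag{6.12}$$

*Step 3: comparison with the dual.* For an expression $C$ in $Q$ and $R$, put $\tilde C=Q^{-1}\hat CQ$ and $\{C\}=C\lambda+\tilde C\lambda'$. The matrix $\gamma=R^{-1}Q$ satisfies $\gamma\lambda'=\lambda$. Differentiating $Q^{-1}$ and $R^{-1}$ gives
$$\tilde P=-\lambda'\mu,\qquad\tilde N=-N\gamma,\qquad\tilde{\mathsf U}=\lambda'(\bar\mu\mu-\kappa),\qquad\tilde{\mathsf V}=(N\bar\nu-\mathsf V)\gamma,$$
where the first two identities hold for all three components. It follows that
$$\operatorname{tr}(P_tC)-\operatorname{tr}(\hat P_t\hat C)=\operatorname{tr}(\mu_t\{C\}),$$
and that
$$\{\mathsf U\}=\lambda\kappa-\kappa\lambda'+\lambda'\bar\mu\mu\lambda',\qquad\{N\bar P\}=N\bar P,$$
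$$\{P\bar N\}=\mu\bar N\lambda,\qquad\{\mathsf V\}=\{N\bar N\}=N\bar\nu\lambda.$$

So the right side of (6.12) is $\{\mathsf U-2N\bar P-2P\bar N+N\bar N\}$. Adding $\{\mathsf U+\mathsf V\}$ gives $2\{G\}$, because $G=\mathsf U-N\bar P-P\bar N+N\bar N$. Thus
$$I=4\operatorname{tr}(\mu_t\{G\})-K\operatorname{tr}\mu_t=4\operatorname{tr}(P_tG-\hat P_t\hat G)-K\operatorname{tr}\mu_t.$$
The symmetry of Step 1 turns $G$ into $G'$. Adding the two contributions, and using $\operatorname{tr}\mu_t=\operatorname{tr}\nu_t=\partial_t\log\det Q$, proves the lemma. ∎

*Proof of Proposition 6.4.* Write $\simeq$ for equality after integration against $dx\,dy$ over $\Sigma$, and put $\sigma=P+N$. The equation for $dP$ in (6.10) has the components
$$\partial_tP=\partial P_t+\sigma P_t-\sigma_tP,\qquad\partial_t\bar P=\bar\partial P_t+\bar\sigma P_t-\sigma_t\bar P,\qquad\bar\partial P=\partial\bar P+\sigma\bar P-\bar\sigma P.$$
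Integration by parts gives
$$\begin{aligned}\partial_t\operatorname{tr}(P\bar P)\simeq{}&\operatorname{tr}P_t\big(-2\partial\bar P-[P,\bar P]-[N,\bar P]+\bar NP+P\bar N\big)\\&-\operatorname{tr}N_t(P\bar P+\bar PP).\end{aligned}$$
The formula for $\partial_t\operatorname{tr}(N\bar N)$ follows by exchanging $P$ with $N$ and $\partial$ with $\bar\partial$. Adding both to $2\Theta$, we obtain
$$\begin{aligned}2\Theta+\partial_t\operatorname{tr}(P\bar P+N\bar N)\simeq{}&\operatorname{tr}P_t\big([N,\bar N]-[P,\bar P]-[P,\bar N]-[N,\bar P]\big)\\&+\operatorname{tr}N_t\big([N,\bar N]-[P,\bar P]+[P,\bar N]+[N,\bar P]\big).\end{aligned}$$
The right side is $\Xi(\partial_t,\partial,\bar\partial)=\frac i2\,\Xi(\partial_t,\partial_x,\partial_y)$.

By (6.10), the expression $\operatorname{tr}(P\bar N+N\bar P)$ is unchanged under $Q\mapsto Q^{-1}$. In the difference with the dual, we may therefore replace $\operatorname{tr}(P\bar P+N\bar N)\,dx\,dy$ by $\operatorname{tr}(\eta\bar\eta)\,dx\,dy=\frac14\operatorname{tr}(\eta\wedge*\eta)$. This yields
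$$\frac1\pi\int(\Theta-\hat\Theta)\,dx\,dy=-\frac1{8\pi}\partial_t\int\operatorname{tr}(\eta\wedge*\eta-\hat\eta\wedge*\hat\eta)+\frac i{4\pi}\int\iota_{\partial_t}(\Xi-\hat\Xi).$$

Now integrate Lemma 6.6 along $Q_t=(1-t)1+tQ$. It remains to see that $T(1)=0$. For $Q=1$ we have $\Delta=\hat\Delta$ and $h=\hat h$. The matrix $\Gamma$ is positive definite, and it is the product of a unimodular matrix and the matrix of $*$ on harmonic forms. Since $*^2=-1$, we get $\det\Gamma=1$. ∎

**Remark 6.7.** Equation (6.10) gives $d\Xi=2\operatorname{tr}(NPNP)=d\hat\Xi$. As $\mathcal Q$ is convex, $\Xi-\hat\Xi$ is exact. So $W$ is the integral of a local density, and can be viewed as a correction to the metric and the B-field on $X$. If $b=0$, then $\eta=\hat\eta=0$ along the whole path $Q_t$, and $W=0$.

### 6.5 Reconstruction of a background from its amplitudes

**Proposition 6.8.** *Suppose that two geometric T-backgrounds over $X$, with polarizations and dilatons, have the same amplitudes for all $\Sigma,\phi,a,\hat a$. Then their polarizations agree and their dilatons agree. Moreover, there is an isometric bundle isomorphism $f:E_1\to E_2$ with $\mathcal G_1\cong f^*\mathcal G_2$.*

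*Proof.* Let $\phi$ be admissible and $\hat a$ closed. Then $\langle\hat a,s^*\omega\rangle$ is constant on each component of lifts, and
$$Z(\phi;0,\hat a)=\mathcal N(Q)\sum_{[s]}\mathcal A^{\rm crit}([s];0,0)\;\mathrm e(\langle\hat a,s^*\omega\rangle).\tag{6.13}$$
After division by $\mathrm e(\langle\hat a,s_0^*\omega\rangle)$, this is an absolutely convergent Fourier series in the class of $\hat a$, with non-zero coefficients. In particular, it does not vanish identically. We now recover the data one at a time.

*The matrix $h+b$.* Take $\Sigma=\mathbb R^2/\mathbb Z^2$, a constant map $\phi$, and sources with constant coefficients. The affine maps into the fibre are critical, and $\mathcal G_0$ has trivial holonomy on them. So
$$Z\cdot\mathrm e(-\tfrac12\langle\hat a,a\rangle)=c(\phi)\,\mathcal N(Q)\sum_{m\in\Lambda}e^{-\pi q(m+a)}\,\mathrm e(\langle\hat a,m\rangle).$$
The zeroth Fourier coefficient in $\hat a$, divided by its value at $a=0$, is $e^{-\pi q(a)}$. By continuity this determines
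$$q(k\,dx+l\,dy)=k^{\rm tr}hk+l^{\rm tr}hl-2i\,k^{\rm tr}bl\qquad(k,l\in\mathbb R^n),$$
and hence $h$ and $b$.

*The bundle with connection.* On the same torus take $\phi(x,y)=\ell(x)$ for a loop $\ell$ in $X$. This map is admissible. For $k\in\mathbb Z^n$, replacing $\hat a$ by $\hat a+k\,dy$ multiplies $\mathcal A(s;0,\hat a)$ by $\mathrm e(-k\cdot\mathrm{hol}_\omega(\ell))$, for every $s$. Since $Z(\phi;0,\cdot)$ is not identically zero, all holonomies of $\omega$ are determined. We may thus identify $(E_1,\omega_1)$ with $(E_2,\omega_2)$.

*The form $\hat F$.* By (6.4), the substitution $s\mapsto s+u$ gives
$$Z(\phi;a+du,\hat a)=Z(\phi;a,\hat a)\;\mathrm e\Big(-\tfrac12\langle\hat a,du\rangle-\int u\cdot\phi^*\hat F\Big).$$
This determines $\phi^*\hat F$ for all null-homotopic $\phi$, and hence $\hat F$. In particular, both backgrounds have the same admissible maps.

*The dilaton and the base metric.* The factor $\mathcal N(Q)$ and the form $du_s$ in (6.5) depend only on data already recovered. So the Fourier coefficients in (6.13) determine $c(\phi)\mathrm{Hol}_{\mathcal G_0}(s)$ for every lift $s$ of an admissible map. Taking absolute values gives $c(\phi)$. Constant maps on a sphere now determine $\Phi$. The maps $\phi(x,y)=\ell(x)$ determine the $g'$-energy of all loops, and hence $g'$.

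*The gerbe.* The phases show that $\mathcal K=\mathcal G_1\otimes\mathcal G_2^{-1}$ has trivial holonomy on each connected surface in $E$ over which $\hat F$ integrates to zero. Small spheres show that $\mathcal K$ is flat. Its holonomy is thus a character of $H_2(E,\mathbb Z)$.

Every homology class is represented by a connected surface, since $E$ is connected. So the character is trivial on the kernel of $\int\hat F:H_2(E,\mathbb Z)\to\mathbb Z^n$. Characters of subgroups of $\mathbb Z^n$ extend to $\mathbb Z^n$, so it equals $\mathrm e(v\cdot\int\hat F)$ for some $v\in\mathbb R^n$. Let $f$ be translation by $v$. It is an isometric bundle automorphism, and (6.4) and (G1) give $\mathcal G_1\cong f^*\mathcal G_2$. ∎

*End of the proof of Theorem 1.1.* Assume (i). Choose any $\Phi$ and define $\hat\Phi$ by (1.2). Then
$$\frac{c(\phi)}{\hat c(\phi)}=\exp\Big(-\frac1{4\pi}\int K\log\det Q\Big),$$
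and Propositions 6.3 and 6.4 give (1.1).

Assume (iii). By Theorem 1.2, the polarization $b$ determines a dual of $(E,g,\mathcal G)$. Give this dual its induced polarization and the dilaton (1.2). By the previous paragraph and (1.1), it has the same amplitudes as $(\hat E,\hat g,\hat{\mathcal G},\hat b,\hat\Phi)$. Proposition 6.8 identifies the two, including their polarizations and dilatons. Transporting the correspondence along this identification proves (i), and shows that (1.2) is necessary. ∎

## 7 Examples

### 7.1 A background with infinitely many duals

Let $E=S^3\times S^1\to S^2$, with $\omega^1$ the Hopf connection and $\omega^2$ the trivial connection. Choose functions $f>0$ and $r$ on $S^2$. Put $h=f\cdot1$ and $\mathcal G=\mathcal I_{r\,\omega^1\wedge\omega^2}$, and take any $g'$.

By Theorem 1.2(c), this background has a dual in Waldorf's sense only if $r$ is a constant integer. It always has the polarizations $b_{12}=r+k$ with $k\in\mathbb Z$. For these, $\mathcal G_0=\mathcal I_{-k\,\omega^1\wedge\omega^2}$ and $\hat F=(0,-kF^1)$. The $k$-th dual is thus the product of $S^1$ with the $(-k)$-th power of the Hopf bundle, and
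$$\hat h=\frac f{f^2+(r+k)^2}\cdot1,\qquad\hat b_{12}=-\frac{r+k}{f^2+(r+k)^2}.$$

### 7.2 A non-vanishing anomaly

In the same example, let $r\ne0$ be constant and take $k=0$. Then $\eta=0$, while $\hat\eta$ is the skew matrix with $\hat\eta_{12}=2r\,df/(f^2+r^2)$. The matrices $Q_t$ lie in a two-dimensional submanifold of $\mathcal Q$, so the second integral in (1.3) vanishes. We obtain
$$W=\frac1{2\pi}\int_\Sigma\frac{r^2\,|d(f\circ\phi)|^2}{((f\circ\phi)^2+r^2)^2}.$$
This is positive whenever $f\circ\phi$ is not constant. The factor $e^W$ therefore cannot be omitted from (1.1).

## References

[AABL] E. Álvarez, L. Álvarez-Gaumé, J. L. F. Barbón, Y. Lozano, *Some global aspects of duality in string theory*, Nucl. Phys. B 415 (1994).

[BDH] R. Bonezzi, F. Díaz-Jaramillo, O. Hohm, *Old dualities and new anomalies*, arXiv:2008.06420.

[BEM] P. Bouwknegt, J. Evslin, V. Mathai, *T-duality: topology change from H-flux*, Commun. Math. Phys. 249 (2004).

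[BGV] N. Berline, E. Getzler, M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 1992.

[BH] D. Burghelea, S. Haller, *Complex-valued Ray–Singer torsion*, J. Funct. Anal. 248 (2007).

[BHM] D. Belov, C. Hull, R. Minasian, *T-duality, gerbes and loop spaces*, arXiv:0710.5151.

[BN] U. Bunke, T. Nikolaus, *T-duality via gerby geometry and reductions*, arXiv:1305.6050.

[BRS] U. Bunke, P. Rumpf, T. Schick, *The topology of T-duality for $T^n$-bundles*, Rev. Math. Phys. 18 (2006).

[Bu] T. Buscher, Phys. Lett. B 194 (1987) 59; Phys. Lett. B 201 (1988) 466.

[BZ] J.-M. Bismut, W. Zhang, *An extension of a theorem by Cheeger and Müller*, Astérisque 205 (1992).

[CG] G. Cavalcanti, M. Gualtieri, *Generalized complex geometry and T-duality*, arXiv:1106.1747.

[CS] J. Cheeger, J. Simons, *Differential characters and geometric invariants*, Lecture Notes in Math. 1167, Springer, 1985.

[EHS] C. Eloy, O. Hohm, H. Samtleben, *Green–Schwarz mechanism for string dualities*, arXiv:1912.01700.

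[Gi] P. Gilkey, *Invariance Theory, the Heat Equation, and the Atiyah–Singer Index Theorem*, 2nd ed., CRC Press, 1995.

[GPR] A. Giveon, M. Porrati, E. Rabinovici, *Target space duality in string theory*, Phys. Rep. 244 (1994).

[GST] G. Gagliardo, C. Saemann, R. Tellez-Dominguez, *Differential $T_2$-duality and spans of principal 3-bundles with connections*, arXiv:2610.12383.

[Hi] N. Hitchin, *Lectures on special Lagrangian submanifolds*, arXiv:math/9907034.

[HM1] F. Han, V. Mathai, *T-duality with H-flux for 2d σ-models*, arXiv:2207.03134.

[HM2] F. Han, V. Mathai, *Brane space localization and genus-0 T-duality with H-flux*, arXiv:2610.12825.

[KS] H. Kim, C. Saemann, *Non-geometric T-duality as higher groupoid bundles with connections*, arXiv:2204.01783.

[KV] A. Kahle, A. Valentino, *T-duality and differential K-theory*, arXiv:0912.2516.

[MS] J. Maharana, J. H. Schwarz, *Noncompact symmetries in string theory*, Nucl. Phys. B 390 (1993).

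[MSt] M. Murray, D. Stevenson, *Bundle gerbes: stable isomorphism and local theory*, J. London Math. Soc. 62 (2000).

[NS] T. Nikolaus, C. Schweigert, *Equivariance in higher geometry*, Adv. Math. 226 (2011).

[NW] T. Nikolaus, K. Waldorf, *Higher geometry for non-geometric T-duals*, Commun. Math. Phys. 374 (2020).

[RV] M. Roček, E. Verlinde, *Duality, quotients, and currents*, Nucl. Phys. B 373 (1992).

[ST] A. S. Schwarz, A. A. Tseytlin, *Dilaton shift under duality and torsion of elliptic complex*, arXiv:hep-th/9210015.

[W] K. Waldorf, *Geometric T-duality: Buscher rules in general topology*, arXiv:2207.11799.

[W0] K. Waldorf, *More morphisms between bundle gerbes*, Theory Appl. Categ. 18 (2007).
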